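\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newcommand\PP{\mathbf{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\KK{\mathcal{K}}
\newcommand\DD{\mathcal{D}}
\newcommand\GG{\mathcal{G}}
\newcommand\g{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Char}{Char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Lax systems with several spectral parameters]{Generality and
regularity of paraconformal structures and of Lax systems with several
spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-flat $(p,q)$ paraconformal structures are governed by a Lax
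$p$-tuple with spectral parameter in $\PP_{q-1}$. We prove that for
$q\ge3$ these structures depend locally on arbitrary functions of exactly
$p+q-2$ variables, whereas solutions of the linearised equations depend on
functions of $p+q-1$ variables. The same loss of one variable occurs for
Lax tuples of every degree over every projectively normal spectral
manifold of dimension at least two whose Picard group is generated by the
hyperplane class. We also determine the real forms for which all smooth
solutions are real analytic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In four dimensions, the local size of the solution space of the
anti-self-duality equations is known precisely:
\begin{theorem}[\cite{Gro,DFK,KS}]
\label{thm:four}
Up to diffeomorphism, analytic anti-self-dual conformal structures depend
locally on six functions of three variables. For $k>3$ they have $3k^2-7$
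independent differential invariants of order exactly $k$.
\end{theorem}
The number three is the dimension of the cone of null covectors, which
carries the plane waves of the linearised equations. Thus linear theory
predicts the correct number of variables for the nonlinear problem. In
Riemannian signature there are no real null covectors, and every smooth
solution is real analytic \cite{AHS}.

The right-flat $(p,q)$ paraconformal structures of Bailey and Eastwood
\cite{BE} extend this geometry to dimension $pq$. Grant \cite{Gr} showed
that they are described by a Lax $p$-tuple of vector fields whose spectral
parameter lies in $\PP_{q-1}$, and proposed them as integrable systems of
a new kind. He related them to the gauge field equations of Ward \cite{W}
with linear dependence on the spectral parameters. He also raised the
problems of interpreting the systems of higher degree, of using other
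spectral manifolds, and of deciding whether smooth right-flat structures
must be analytic.

Much has since been learned about systems with a spectral \emph{curve}.
Calderbank and Kruglikov \cite{CK} proved that dispersionless Lax pairs
are characteristic, Ferapontov and Kruglikov \cite{FK} counted the
involutive $\mathrm{GL}(2)$ structures, and Frelik and Kry\'nski
\cite{FrK} proved rigidity for integrable cone structures modelled on
generic curves and ruled surfaces. For $q\ge3$, the curvature conditions,
examples and twistor theory of right-flat structures are treated by Akivis
and Goldberg \cite{AG}, Machida and Sato \cite{MS} and Lam \cite{L}. We
know of no earlier determination of the size of the solution space when
$q\ge3$, or of its regularity.

Our purpose is to settle both questions in a setting that includes the
systems of higher degree and many other spectral manifolds. Let $X$ be a
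projectively normal manifold of dimension at least two whose Picard group
is generated by $\OO(1)$, and put $r_j=\dim H^0(X,\OO(j))$. We consider
Lax $p$-tuples of degree $N$ in a spectral parameter $\lambda\in X$, and
set
\begin{equation}
d=\max_{1\le j\le N}\,(r_j+p\,r_{N-j}-1).
\label{d}
\end{equation}
Theorem~\ref{thm:main} states that solutions of the equations linearised
at the flat structure depend on functions of $d$ variables, while
solutions of the full equations depend on functions of \emph{exactly}
$d-1$ variables. For right-flat paraconformal structures with $q\ge3$
these numbers are $p+q-1$ and $p+q-2$. In particular, most infinitesimal
deformations of the flat structure are obstructed, despite the existence
of a Lax representation.

Theorem~\ref{thm:real} states that all smooth real solutions are analytic
if and only if $N=1$ and the real form is quaternionic. Hence the
analyticity hoped for in \cite{Gr} holds for quaternionic paraconformal
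structures and fails for split ones.

The upper bound in Theorem~\ref{thm:main} rests on the integrability of
characteristics \cite{GQS,Ga}. A family of solutions depending on
functions of $d$ variables would have to satisfy an additional torsion
equation, and we show that this equation removes the very characteristics
from which it was derived.

\section{Lax Structures}
\label{sec:lax}

We work holomorphically until Section~\ref{sec:real}. Throughout, $X$ is a
connected, projectively normal submanifold of a projective space, with
\[
\dim X\ge2,\qquad \mathrm{Pic}\,X=\mathbb{Z}\cdot\OO(1).
\]
Examples are the projective spaces and Grassmannians other than $\PP_1$,
and the smooth complete intersections of dimension at least three. The
ring $R=\bigoplus R_j$, where $R_j=H^0(X,\OO(j))$, is generated by $R_1$
and has unique factorisation. For $j\ge1$ the system $R_j$ has no base
points, and $r_j\ge3$. Discreteness of the Picard group and Kodaira's
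vanishing theorem give
\begin{equation}
H^1(X,\OO(i))=0,\qquad i\le0.
\label{vanish}
\end{equation}

Fix integers $p\ge2$ and $N\ge1$, and put
\[
U=\CC^p,\qquad W=R_N^*,\qquad \TT=U\otimes W,\qquad n=\dim\TT.
\]
The tautological inclusion $\OO(-N)\subset X\times W$ embeds $X$ in
$\PP(W)$, and gives an exact sequence of bundles over $X$
\begin{equation}
0\to K\to X\times\TT\to Q\to0,\qquad K=U\otimes\OO(-N).
\label{sequence}
\end{equation}
We identify $\TT^*=U^*\otimes R_N$ with $H^0(X,K^*)$, so that a covector
is a $p$-tuple of forms of degree $N$.

A \emph{frame} on an $n$-manifold $M$ is a linear map $v\mapsto e_v$ from
$\TT$ to vector fields which trivialises $TM$. Its structure function
$c:M\to\Lambda^2\TT^*\otimes\TT$ is defined by $[e_v,e_w]=e_{c(v,w)}$. Let
$G$ be the identity component of the group of linear automorphisms of
$\TT$ which permute the $p$-planes $K_\lambda$.

\begin{definition}
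A frame is a \emph{Lax frame} if there is a holomorphic map
$\gamma:M\to H^0(X,K^*\otimes TX)$ for which the vectors
\begin{equation}
L_\kappa=e_\kappa+\gamma(\kappa),\qquad \kappa\in K,
\label{tuple}
\end{equation}
form an integrable distribution of rank $p$ on $M\times X$. A \emph{Lax
structure of type $(X,p,N)$} is a $G$-structure whose local frames are Lax
frames.
\end{definition}

A change of frame by a map $M\to G$ moves the distribution by a
fibre-preserving automorphism of $M\times X$, so the condition depends
only on the $G$-structure. The term $\gamma$ contains the derivatives with
respect to the spectral parameters. The frame $e_v=\partial_v$ on $\TT$,
with $\gamma=0$, is called \emph{flat}.

Lax structures of type $(\PP_{q-1},p,1)$ are precisely the right-flat
$(p,q)$ paraconformal structures. Indeed, the Lax $p$-tuple of \cite{Gr}
has the form \eqref{tuple}. Conversely, the leaves of \eqref{tuple}
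project to $\alpha$-surfaces tangent to all the $\alpha$-planes, and the
existence of these surfaces characterises right-flatness \cite{BE}.

An element of $G$ acts on $X$ and on $K=U\otimes\OO(-N)$. It is therefore
the tensor product of an element of $\mathrm{GL}(U)$ and an automorphism
of $W$ preserving $X$. We shall use two properties of its Lie algebra
$\g$.
\begin{itemize}
\item[(G1)] The algebra $\g$ contains $\End U$, and every vector field on
$X$ is induced by an element of $\g$. The second assertion holds because
the obstruction to lifting a vector field to $\OO(N)$ lies in
$H^1(X,\OO)=0$.
\item[(G2)] The second prolongation $\g^{(2)}$ vanishes, since this is
true of the larger algebra $\mathfrak{gl}(U)+\mathfrak{gl}(W)$ \cite{Go}.
In particular $\g$ contains no endomorphism of rank one.
\end{itemize}

\subsection{The Field Equations}

For a $\TT$-valued form on $\TT$, a bar will denote restriction of the
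arguments to $K$ followed by projection of the values to $Q$. A vector
$t\in TX$ defines $\hat t\in K^*\otimes Q$ by
$\hat t(\kappa)=\partial_t\kappa \bmod K$, for local sections $\kappa$ of
$K$. If $m\in\g$ induces the vector field $t$, then $\bar m=\hat t$.
Define a bundle map
\[
\delta:K^*\otimes TX\to\Lambda^2K^*\otimes Q,\qquad
\delta(\alpha\otimes t)=\alpha\wedge\hat t.
\]
If $w$ locally generates $\OO(-N)$, and $\kappa=u\otimes w$,
$\kappa'=u'\otimes w$, then
\[
\delta\gamma(\kappa,\kappa')=u'\otimes\partial_{\gamma(\kappa)}w
-u\otimes\partial_{\gamma(\kappa')}w \pmod K.
\]
Taking $u,u'$ independent, and recalling that $X$ is embedded in $\PP(W)$,
we see that $\delta$ is injective on every fibre.

For local sections $\kappa,\kappa'$ of $K$ over $X$, the component of
$[L_\kappa,L_{\kappa'}]$ along $M$ is $e_b$, where
\[
b=c(\kappa,\kappa')+\partial_{\gamma(\kappa)}\kappa'
-\partial_{\gamma(\kappa')}\kappa.
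\]
Integrability means that $b\in K$ and that the component along $X$ is
$\gamma(b)$. The field equations are therefore
\begin{align}
\bar c+\delta\gamma&=0,
\label{lax1}\\
(e_\kappa\gamma)(\kappa')-(e_{\kappa'}\gamma)(\kappa)
&=\gamma(b)-[\gamma(\kappa),\gamma(\kappa')].
\label{lax2}
\end{align}
Since $\delta$ is injective, Eq.~\eqref{lax1} implies $\gamma=\Lambda c$
for a fixed linear map $\Lambda$. Substitute this expression, evaluate at
points of $X$, and choose at each point a projection of $b$ to $K$.
Equations~\eqref{lax1} and \eqref{lax2} then become polynomial equations
with constant coefficients in $c$ and the derivatives $e_vc$. They are of
first and second order, respectively, in the frame.

\subsection{Counting Solutions}

Let $J_k$ be the Zariski closure of the set of $k$-jets at $0$ of germs of
Lax frames on $\CC^n$. It is acted on by the group $\GG_k$ formed from
$(k+1)$-jets of coordinate changes fixing $0$ and $k$-jets of maps to $G$.
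We have
\begin{equation}
\dim\GG_k=n\binom{n+k+1}{n}-n+\binom{n+k}{n}\dim\g.
\label{gaugedim}
\end{equation}
Filter the Lie algebra of a stabiliser by the order of vanishing of its
vector fields. The leading terms lie in the prolongations of $\g$, so by
(G2) every stabiliser has dimension at most $\dim\g+\dim\g^{(1)}$. Up to
an error bounded independently of $k$, the number of moduli of $k$-jets is
thus
\[
\mu_k=\dim J_k-\dim\GG_k.
\]

\begin{definition}
Lax structures of a given type \emph{depend on $\nu$ functions of $s$
variables} if $\mu_k\sim\nu k^s/s!$ as $k\to\infty$, with $\nu>0$.
\end{definition}

This is the growth of the number of Taylor coefficients of $\nu$ such
functions, and it agrees with the count in Theorem~\ref{thm:four}. We
define $\mu_k^{\mathrm{lin}}$ in the same way, replacing $J_k$ by the
space of $k$-jets of solutions of the field equations linearised at the
flat frame.

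\section{Characteristic Covectors}
\label{sec:char}

For $1\le j\le N$, let
\[
\Sigma_j=\{fg: f\in R_j,\ g\in U^*\otimes R_{N-j}\}\subset\TT^*,
\qquad \Sigma=\Sigma_1\cup\dots\cup\Sigma_N.
\]
Thus $\Sigma$ consists of the covectors which annihilate $K$ along a
divisor of $X$. The projectivised multiplication map is a morphism, and
has finite fibres by unique factorisation. Hence $\Sigma_j$ is a closed
irreducible $G$-invariant cone of dimension $r_j+p\,r_{N-j}-1$, and
$\dim\Sigma=d$. Each $\Sigma_j$ spans $\TT^*$, because $R_1$ generates
$R$.

\subsection{The Symbol}

Write a variation of a frame as $\dot e_v=e_{hv}$, with $h:M\to\End\TT$.
Then
\[
\dot c(v,w)=(e_vh)w-(e_wh)v+\text{terms of order zero in $h$},
\]
so the symbol of $\dot c$ at $\xi\in\TT^*$ is $\xi\wedge h$. The symbol
equations of \eqref{lax1} and \eqref{lax2} are
\begin{equation}
\xi\wedge\bar h+\delta\gamma=0,\qquad \xi\wedge\gamma=0,
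\label{symbol}
\end{equation}
where $\xi$ is regarded as a section of $K^*$. The first equation
determines $\gamma$ from $h$. A vector field $e_z$, with $z:M\to\TT$, and
a map $m:M\to\g$ produce the gauge variation
\begin{equation}
hv=e_vz+c(v,z)+mv.
\label{gauge}
\end{equation}
Its symbol $h=\xi\otimes z+m$ solves \eqref{symbol}, with
$\gamma=-\xi\otimes t$ if $m$ induces $t$.

We now find all solutions of \eqref{symbol} for $\xi\ne0$. Write $\xi=fg$,
where $f\in R_j$, $0\le j\le N$, and the components of $g$ have no common
factor. The zero set of $g$ has codimension at least two. By Hartogs'
theorem we have the following division rule for any vector bundle $E$: a
section $\sigma$ of $K^*\otimes E$ with $g\wedge\sigma=0$ equals
$g\otimes\tau$ for a global section $\tau$ of $E(j)$.

The first equation in \eqref{symbol} shows that $\delta\gamma$ is
divisible by $f$. As $\delta$ has local left inverses, $\gamma$ is also
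divisible by $f$. The second equation and the division rule give
$\gamma=\xi\otimes t$, with $t$ a global vector field on $X$. By (G1), $t$
is induced by some $m\in\g$, and the first equation becomes
$g\wedge(\bar h+\bar m)=0$. Dividing again,
\[
\bar h+\bar m=g\otimes\tau,\qquad \tau\in H^0(X,Q(j)).
\]
By \eqref{vanish} and \eqref{sequence}, $\tau$ lifts to an element
$y=\sum\phi_i\otimes z_i$ of $R_j\otimes\TT$. Write
\[
gy=\sum(\phi_ig)\otimes z_i\in\TT^*\otimes\TT.
\]
Then $h+m-gy$ maps each $K_\lambda$ to itself, and so belongs to
$H^0(X,K^*\otimes K)=\End U\subset\g$. Conversely, every $gy$ solves
\eqref{symbol} with $\gamma=0$. This proves:

\begin{lemma}
\label{lem:symbol}
Let $\xi=fg\neq0$, where $f\in R_j$ and the components of $g$ have no
common factor. The solutions of \eqref{symbol} are the endomorphisms
$h=gy+m$ with $y\in R_j\otimes\TT$ and $m\in\g$. In particular, if
$\xi\notin\Sigma$, then every solution lies in $\xi\otimes\TT+\g$.
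\end{lemma}

\subsection{A Torsion Condition}

The intrinsic torsion of a $G$-structure is the class $[c]$ of its
structure function in
\[
\mathcal{T}=(\Lambda^2\TT^*\otimes\TT)/(\TT^*\wedge\g).
\]
Fix $j\ge1$. For a smooth point $\eta$ of $\Sigma_j$, let $\Phi_\eta(c)$
be the image of $\eta\circ c\in\Lambda^2\TT^*$ in
$\Lambda^2(\TT^*/T_\eta\Sigma_j)$. Since $\Sigma_j$ is $G$-invariant,
$\eta\circ m\in T_\eta\Sigma_j$ for $m\in\g$. Thus
$\Phi_\eta(\xi\wedge m)=0$, and $\Phi_\eta(c)$ depends only on $[c]$.

We evaluate $\Phi_\eta$ on the solutions just found. Let $\xi=fg$, with
$f\in R_j$ and $g\in U^*\otimes R_{N-j}$ non-zero, and let $h=gy$.
Regarding $y$ as a linear map $\TT^*\to R_j$, we have
\[
\eta\circ(\xi\wedge h)=(fg)\wedge(y(\eta)g).
\]
At a general point $\eta=f'g'$ of $\Sigma_j$, generic smoothness gives
\[
T_\eta\Sigma_j=R_j\,g'+f'\,(U^*\otimes R_{N-j}).
\]
Suppose that $\phi\in R_j$ and $\phi g=\phi'g'+f'g''$ lies in this space.
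Then $\phi\,g\wedge g'=f'\,g''\wedge g'$ in $\Lambda^2U^*\otimes R$. Since
$p\ge2$, we have $g\wedge g'\ne0$ for general $g'$. A general $f'$ is
coprime to a non-zero component of $g\wedge g'$, and must then divide
$\phi$. So the map $R_j\to\TT^*/T_\eta\Sigma_j$ given by
$\phi\mapsto\phi g$ has kernel exactly $\CC f'$. For general $(f',g')$ we
conclude that
\begin{equation}
\Phi_{f'g'}(\xi\wedge gy)=0
\quad\Longleftrightarrow\quad
f'\wedge f\wedge y(f'g')=0\ \text{ in }\Lambda^3R_j.
\label{key}
\end{equation}

Assume that these conditions hold for general $(f',g')$. The right-hand
equation then holds for all $(f',g')$. Denote classes in $R_j/\CC f$ by a
tilde, and note that this space has dimension at least two. For fixed
$g'$, the linear map $B(\phi)=\tilde y(\phi g')$ satisfies
$\tilde\phi\wedge B(\phi)=0$. Polarisation gives $\tilde\phi\wedge B(f)=0$
for all $\phi$, so $B(f)=0$. Hence $B$ induces an endomorphism of
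$R_j/\CC f$ for which every vector is an eigenvector. It is a scalar, so
\[
\tilde y(\phi g')=\beta(g')\,\tilde\phi
\]
for a linear function $\beta$ on $U^*\otimes R_{N-j}$.

If $j=N$, define $y_0$ on $U^*\otimes R_N$ by
$y_0(\phi g')=\beta(g')\phi$. Then $gy_0\in\End U$, and $y-y_0=f\otimes z$
for some $z\in\TT$. Thus $h\in\xi\otimes\TT+\g$.

If $j<N$, take $0\ne\psi\in R_{j-1}$, $g''\in U^*\otimes R_{N-j-1}$ and
$\ell,\ell'\in R_1$. Evaluating $\tilde y(\ell\ell'\psi g'')$ in two ways
gives
\[
\beta(\ell'g'')\,\widetilde{\ell\psi}
=\beta(\ell g'')\,\widetilde{\ell'\psi}.
\]
As $r_1\ge3$, the two classes are independent for general $\ell,\ell'$.
Therefore $\beta=0$, whence $y=f\otimes z$ and $h=\xi\otimes z$.

Finally, if $y=\phi\otimes z$ with $\phi\notin\CC f$ and $z\ne0$, the
expression on the right of \eqref{key} is
$\eta(z)\,f'\wedge f\wedge\phi$. This is non-zero for general
$\eta=f'g'$, because $r_j\ge3$ and $\Sigma_j$ spans $\TT^*$. Combining
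these computations with Lemma~\ref{lem:symbol}, we obtain:

\begin{lemma}
\label{lem:torsion}
Let $\xi=fg\ne0$, with $f\in R_j$ and $j\ge1$.
\begin{enumerate}
\item[(i)] Suppose that the components of $g$ have no common factor. If
$h$ solves \eqref{symbol}, and $\Phi_\eta(\xi\wedge h)=0$ for all smooth
points $\eta$ of $\Sigma_j$, then $h\in\xi\otimes\TT+\g$.
\item[(ii)] If $\phi\in R_j\setminus\CC f$ and $0\ne z\in\TT$, then
$(\xi\wedge\phi g)\otimes z$ has non-zero class in $\mathcal{T}$.
\end{enumerate}
\end{lemma}

\section{Local Generality}
\label{sec:count}

We now show that $\mu_k$ has order $k^{d-1}$ and that
$\mu_k^{\mathrm{lin}}$ has order $k^d$.

\subsection{Explicit Solutions}
\label{sec:lower}

The lower bound comes from an ansatz with one translational symmetry, in
the spirit of Gibbons and Hawking \cite{GH}. Choose $j$ with
$\dim\Sigma_j=d$, and fix $0\ne z\in\TT$. For each non-zero
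$\xi\in\Sigma_j$ choose a factorisation $\xi=fg$ and a form
$\phi\in R_j\setminus\CC f$, and put $\alpha_\xi=\phi g$. Given a closed
irreducible cone $C\subset\Sigma_j$ of positive dimension, let
$\mathcal{W}_k(C)$ be the span of the polynomial $1$-forms on $\TT$
\[
\xi(x)^{l+1}\alpha_\xi,\qquad 0\ne\xi\in C,\quad 0\le l<k.
\]
Since $\xi$ and $\alpha_\xi$ are both multiples of $g$, the form
$\xi\wedge\alpha_\xi$ vanishes on every $K_\lambda$. So does $dA$, for any
$A\in\mathcal{W}_k(C)$. Consequently $h=A\otimes z$ solves the linearised
field equations, with $\gamma=0$.

The linearised torsion of a variation $h$ of the flat frame is $[dh]$. It
vanishes on the gauge variations \eqref{gauge}. On the generators above it
equals $(l+1)\xi(x)^l\,t(\xi)$, where
$t(\xi)=[(\xi\wedge\alpha_\xi)\otimes z]$ is non-zero by
Lemma~\ref{lem:torsion}(ii). Since $C$ is irreducible, some coordinate of
$t(\xi)$ is non-zero on a Zariski dense subset of $C$. The powers
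$\xi(x)^l$, for $\xi$ in that subset, span the dual of the degree $l$ part
of the coordinate ring of $C$. Summing over $l$, we find that the image of
$\mathcal{W}_k(C)\otimes z$ modulo $k$-jets of gauge variations has
dimension at least $a\,k^{\dim C}$, for some $a>0$ and all large $k$. The
$k$-jets of gauge variations form a space of dimension $\dim\GG_k-O(1)$.
Taking $C=\Sigma_j$ gives
\begin{equation}
\mu_k^{\mathrm{lin}}\ge a\,k^d-O(1).
\label{lowerlin}
\end{equation}

Next let $C$ be an irreducible component of $\Sigma_j\cap z^\perp$, so
that $\dim C\ge d-1$. Every $A\in\mathcal{W}_k(C)$ now satisfies
$\partial_zA=0$. Near the origin we obtain a frame with
\begin{equation}
e_v=\partial_v+A(v)\,\partial_z,\qquad [e_v,e_w]=dA(v,w)\,\partial_z.
\label{ansatz}
\end{equation}
This is an exact Lax frame, with $\gamma=0$. Acting by $\GG_k$ gives a map
$\GG_k\times\mathcal{W}_k(C)\to J_k$. The image of its differential at
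$(1,0)$ is the sum of the gauge directions and
$\mathcal{W}_k(C)\otimes z$. Since $\dim J_k$ is at least the rank of this
differential, there is $a'>0$ with
\begin{equation}
\mu_k\ge a'k^{d-1}-O(1).
\label{lower}
\end{equation}

\subsection{Linearisation at a Generic Solution}
\label{sec:generic}

For the upper bound we must allow for all compatibility conditions of the
field equations, of whatever order. We do this by means of K\"ahler
differentials, following Johnson \cite{J}.

Let $\mathcal{A}$ be the algebra of complex polynomials in the components
of a frame on $\CC^n$ and all their partial derivatives, with the
determinant of the frame inverted. Let $I\subset\mathcal{A}$ be the ideal
of elements which vanish at $0$ on every germ of a Lax frame. It is
radical, and it is a differential ideal because translates of solutions
are solutions. By the Ritt--Raudenbush theorem, a radical differential
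ideal in a differentially finitely generated $\CC$-algebra is a finite
intersection of prime differential ideals \cite{K}. Thus $I$ has finitely
many minimal primes $\mathfrak{p}$, and $J_k$ is the union of the
varieties $Y_k(\mathfrak{p})$ defined by their elements of order at most
$k$.

Fix one such prime. Let $\KK$ be the fraction field of
$\mathcal{A}/\mathfrak{p}$, and let $\DD=\KK[\partial_1,\dots,\partial_n]$
be the ring of differential operators over $\KK$, filtered by order.
Identifying the symbol of $e_v$ with $v$, we have $\gr\DD=\KK\otimes S$,
where $S=\CC[\TT^*]$.

The space $F=\KK\otimes_{\mathcal{A}}\Omega_{\mathcal{A}/\CC}$ is the free
$\DD$-module on the components of $h=e^{-1}de$, and $da\in F$ is the
linearisation of $a\in\mathcal{A}$. Let $P\subset F$ be the submodule
spanned by the $da$ with $a\in\mathfrak{p}$, so that
$\Omega=F/P=\Omega_{\KK/\CC}$. The order filtration of $F$ induces a good
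filtration $\Omega_k$ of $\Omega$. In characteristic zero, elements of a
field are algebraically independent exactly when their differentials are
linearly independent. Therefore
\[
\dim Y_k(\mathfrak{p})=\dim_{\KK}\Omega_k.
\]
This is a polynomial in $k$ for large $k$. As there are finitely many
primes, so is $\mu_k$.

Substituting \eqref{gauge} for $h$ defines a homomorphism
\[
\theta:F\to F'=\DD\otimes(\TT^*\oplus\g^*),
\]
which sends $da$ to the gauge variation of $a$. We claim that
$\theta(P)=0$. The coefficient in this variation of any given derivative
of $z$ or $m$ is $Da$, for a derivation $D$ of $\mathcal{A}$. Local flows
and changes of frame take solutions to solutions, and the jets of $z$ and
$m$ at $0$ are arbitrary, so $DI\subset I$. For $a\in\mathfrak{p}$ choose
$s\notin\mathfrak{p}$ with $sa\in I$. Then $s\,Da+a\,Ds\in\mathfrak{p}$,
so $Da\in\mathfrak{p}$, as claimed.

Let $\mathcal{M}=\ker\theta/P$, with the good filtration
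$\mathcal{M}_k=\mathcal{M}\cap\Omega_k$. Let $F'_k$ consist of expressions
of order at most $k+1$ in $z$ and at most $k$ in $m$. Then $\theta$
preserves filtrations, and $\dim_\KK F'_k=\dim\GG_k+n$ by
\eqref{gaugedim}. It follows that
\begin{equation}
\dim Y_k(\mathfrak{p})-\dim\GG_k\le n+\dim_\KK\mathcal{M}_k.
\label{moduli}
\end{equation}
Write $\Char\mathcal{M}$ for the support of $\gr\mathcal{M}$ in the affine
space $\mathrm{Spec}(\KK\otimes S)$. By the theory of the Hilbert
polynomial, $\dim_\KK\mathcal{M}_k=O(k^s)$ whenever
$\dim\Char\mathcal{M}\le s$.

The symbols of the field equations and of the gauge variation have
constant coefficients with respect to the frame. Their transposes form a
complex of free $S$-modules of finite rank
\begin{equation}
S^{\oplus l}\longrightarrow S\otimes(\End\TT)^*\longrightarrow
S\otimes(\TT^*\oplus\g^*),
\label{complex}
\end{equation}
whose middle homology we denote by $H$. The module $\gr P$ contains the
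image of the first map, and $\gr\ker\theta$ is contained in the kernel of
the second map extended to $\KK$. Hence $\gr\mathcal{M}$ is a subquotient
of $\KK\otimes H$. A complex of vector bundles which is exact on one fibre
is exact nearby. By Lemma~\ref{lem:symbol}, $H$ is therefore supported in
$\Sigma$, and
\begin{equation}
\Char\mathcal{M}\subset\Sigma_{\KK},
\label{support}
\end{equation}
where the subscript denotes extension of scalars.

The same estimate applies to the flat linearised equations, on taking
$\KK=\CC$ and letting $P$ be the submodule which they generate. The
$k$-jets of their solutions are linear functionals on $\Omega_k$, and so
\begin{equation}
\mu_k^{\mathrm{lin}}=O(k^d).
\label{upperlin}
\end{equation}

\subsection{The Loss of One Variable}

We use the following theorem of Gabber \cite{Ga}. Let $\DD$ be a filtered
$\mathbb{Q}$-algebra with commutative Noetherian associated graded ring,
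and let $\mathcal{M}$ be a finitely generated module with a good
filtration. Then the radical of the annihilator of $\gr\mathcal{M}$ is
closed under the Poisson bracket. The same is true of each of its minimal
primes $\mathfrak{q}$. Indeed, for $a,a'\in\mathfrak{q}$ we may choose
$s\notin\mathfrak{q}$ with $sa,sa'$ in the radical, and
$\{sa,sa'\}\equiv s^2\{a,a'\}\pmod{\mathfrak{q}}$.

Return to the module $\mathcal{M}$ attached to $\mathfrak{p}$, and suppose
that $\dim\Char\mathcal{M}=d$. The varieties $(\Sigma_j)_\KK$ are
irreducible, so by \eqref{support} one of them is a component of
$\Char\mathcal{M}$. Its ideal is then closed under the Poisson bracket.
For $a,a'\in S$ and $\eta\in\TT^*$, the relation $[e_v,e_w]=e_{c(v,w)}$
gives
\[
\{a,a'\}(\eta)=\eta\bigl(c(da_\eta,da'_\eta)\bigr)\in\KK.
\]
Let $\eta$ be a smooth complex point of $\Sigma_j$, and let $a,a'$ run
through the ideal of $\Sigma_j$. Their differentials span the annihilator
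of $T_\eta\Sigma_j$ in $\TT$. We conclude that
\begin{equation}
\Phi_\eta(c)=0\quad\text{over }\KK.
\label{hidden}
\end{equation}

Equations~\eqref{hidden} are linear in $c$ with constant coefficients, and
they belong to $\mathfrak{p}$. Their symbols $\Phi_\eta(\xi\wedge h)$ thus
lie in $\gr P$, and we may adjoin them to the first term of
\eqref{complex}. The result is still a complex, since these symbols vanish
on $\xi\otimes\TT+\g$. If $H'$ is its homology, then $\gr\mathcal{M}$ is a
subquotient of $\KK\otimes H'$.

Now choose $\xi=fg\in\Sigma_j$ non-zero, such that the components of $g$
have no common factor. This is possible because $p\ge2$. By
Lemma~\ref{lem:torsion}(i), the enlarged complex is exact at $\xi$. Hence
$\xi\notin\Char\mathcal{M}$, which contradicts
$(\Sigma_j)_\KK\subset\Char\mathcal{M}$.

Thus $\dim\Char\mathcal{M}\le d-1$ for every $\mathfrak{p}$, and
\eqref{moduli} gives $\mu_k=O(k^{d-1})$. We combine this with
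\eqref{lowerlin}, \eqref{lower} and \eqref{upperlin}, and recall that
$\mu_k$ is eventually an integer-valued polynomial. This completes the
proof of our main result.

\begin{theorem}
\label{thm:main}
Let $X$ be a connected projectively normal manifold with $\dim X\ge2$ and
$\mathrm{Pic}\,X=\mathbb{Z}\cdot\OO(1)$. Let $p\ge2$ and $N\ge1$, and
define $d$ by \eqref{d}.
\begin{enumerate}
\item[(i)] For large $k$, $\mu_k$ is a polynomial of degree exactly $d-1$.
Lax structures of type $(X,p,N)$ depend on a positive whole number of
functions of $d-1$ variables.
\item[(ii)] For large $k$, $\mu_k^{\mathrm{lin}}$ lies between two
positive multiples of $k^d$.
\end{enumerate}
In particular, for all $p\ge2$ and $q\ge3$, right-flat $(p,q)$
paraconformal structures depend on functions of exactly $p+q-2$ variables,
while the linearised solutions depend on functions of $p+q-1$ variables.
\end{theorem}

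\section{Consequences for Integrable Systems}
\label{sec:consequences}

\subsection{Obstructed Deformations}

The velocities of holomorphic curves in $J_k$ through the flat jet lie in
the tangent cone there, which has dimension at most $\dim J_k$.
Theorem~\ref{thm:main} therefore shows that, for large $k$, a general
$k$-jet of a linearised solution is tangent to no holomorphic family of
Lax frames.

The obstruction can be seen directly for paraconformal structures. Use
coordinates $x^{Aa}$ on $\CC^p\otimes\CC^q$ and homogeneous coordinates
$\pi^a$ on $\PP_{q-1}$, and consider
\[
L_1=\pi^a\partial_{1a}+\varepsilon\,\pi^3\exp(x^{11})\,\partial_{22},
\qquad
L_2=\pi^a\partial_{2a}+\varepsilon\,\pi^3\exp(x^{22})\,\partial_{21},
\]
with $L_A=\pi^a\partial_{Aa}$ for $A>2$. Either wave alone gives an exact
solution. Together they give a solution to first order, since the only
non-zero bracket is
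\[
[L_1,L_2]=\varepsilon^2(\pi^3)^2\exp(x^{11}+x^{22})\,\partial_{21}.
\]
A second order correction $(h,\gamma)$ would solve the constant
coefficient system with full symbol \eqref{symbol}, with a source in the
first equation given by this bracket. The source has frequency
$\zeta=dx^{11}+dx^{22}$, which is the section $(\pi^1,\pi^2,0,\dots,0)$ of
$K^*$ and does not lie in $\Sigma$.

By the division rule, $\zeta\wedge\gamma=0$ implies
$\gamma=\zeta\otimes t$. Then $\zeta\wedge\bar h+\delta\gamma$ vanishes at
$\pi=[0:0:1:0:\dots:0]$, whereas the source is non-zero in $Q$ at that
point. The source is thus outside the image of the symbol at $\zeta$. By
Lemma~\ref{lem:symbol} and (G2), the symbol has constant rank near
$\zeta$. Hence there is a constant coefficient operator which annihilates
the left side of the system but not the source, and no correction exists.

The two waves are attached to the divisors $\pi^1=0$ and $\pi^2=0$, and
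the obstruction is located where these meet. On a spectral curve, distinct
prime divisors never meet.

\subsection{Systems of Ward Type}

Lax structures of type $(\PP_{q-1},p,N)$ are geometric counterparts of
Ward's gauge field equations of degree $N$ \cite{W}, in the case where the
coefficients of the polynomial vector fields form a frame. Their tangent
spaces are modelled on $\CC^p\otimes S^N\CC^q$. Wherever the leaf space of
\eqref{tuple} is a manifold, it is a twistor space in which points of $M$
give copies of $\PP_{q-1}$ with normal bundle $Q$. By \eqref{vanish} and
\eqref{sequence}, $H^0(\PP_{q-1},Q)=\TT$.

Here $r_j=\binom{q+j-1}{j}$ is a convex function of $j$, so the maximum in
\eqref{d} occurs at $j=1$ or $j=N$. For $q\ge3$ the solutions therefore
depend on functions of exactly
\[
\max\left\{q+p\binom{q+N-2}{N-1},\ p+\binom{q+N-1}{N}\right\}-2
\]
variables. When $N=1$, this is $m+1$ for the counterpart of Ward's system
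$C_m$, where $(p,q)=(2,m+1)$, and $4$ for the counterpart of his system
$D$, where $p=q=3$.

\section{Real Structures}
\label{sec:real}

A \emph{real form} is an antilinear involution $\rho$ of $\TT$ which
permutes the planes $K_\lambda$. Write $\TT_\RR$, $G_\RR$ and $\g_\RR$ for
the corresponding real objects. A \emph{smooth real Lax structure} is a
$C^\infty$ $G_\RR$-structure on a real $n$-manifold whose frames, extended
complex linearly, satisfy Eqs.~\eqref{lax1} and \eqref{lax2}. We call it
\emph{analytic} if it has real analytic local frames in some real analytic
atlas compatible with the smooth structure.

We first decide when $\Sigma$ has non-zero real points. As for elements of
$G$, we have $\rho=\rho_U\otimes\rho_W$. After rescaling, the two factors
either both square to $1$ or both square to $-1$. We call $\rho$
\emph{split} or \emph{quaternionic} accordingly. If $N=1$, then $\Sigma$
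is the cone of decomposable covectors. It has non-zero real points in the
split case. It has none in the quaternionic case, since a quaternionic
structure preserves no complex line. If $N\ge2$, take the sum of a
hyperplane section of $X$ and its conjugate. The covectors vanishing along
this divisor form a non-zero $\rho$-invariant subspace of $\Sigma_2$,
which therefore contains non-zero real points.

\subsection{Non-analytic Solutions}

Suppose that $\xi\in\Sigma$ is real and non-zero, and write $\xi=fg$ as in
Lemma~\ref{lem:symbol}, with $j\ge1$. By the division rule, $R_jg$ is the
space of covectors $\alpha$ for which $\xi\wedge\alpha$ vanishes on every
$K_\lambda$. It is thus $\rho$-invariant, and contains a real $\alpha$
independent of $\xi$. Choose $0\ne z\in\TT_\RR$ with
$\xi(z)=\alpha(z)=0$. For any smooth real function $\chi$, the ansatz
\eqref{ansatz} with $A=\chi(\xi(x))\,\alpha$ is a smooth real Lax frame,
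and
\[
c=\chi'(\xi(x))\,(\xi\wedge\alpha)\otimes z.
\]
By Lemma~\ref{lem:torsion}(ii), its torsion vanishes exactly where
$\chi'(\xi(x))$ does. Take $\chi(s)=\exp(-1/s)$ for $s>0$ and $\chi(s)=0$
otherwise. In every neighbourhood of the origin, the torsion vanishes on
an open set without vanishing identically. This structure is not analytic
in any atlas.

\subsection{Elliptic Regularity}

Suppose instead that $\Sigma$ has no non-zero real point, and consider a
smooth real Lax structure. We shall put the field equations into elliptic
form by a choice of coordinates and frame.

Fix an inner product on $\TT_\RR$, with orthonormal basis $v_i$, and let
$\Pi$ be the orthogonal projection of $\End\TT_\RR$ onto $\g_\RR^\perp$.
Each matrix $E$ near the identity factors uniquely as $(1+\Theta(E))\,a$,
with $\Theta(E)\in\g_\RR^\perp$ small and $a\in G_\RR$ near the identity.
The map $\Theta$ is analytic, and its derivative at the identity is $\Pi$.

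In local coordinates with values in $\TT_\RR$, write a frame as
$e_v=\partial_{E(x)v}$, with $E(0)=1$. After dilating the coordinates and
rescaling the frame, $E$ is as close to $1$ as we wish in $C^{1,1/2}$ on
the closed unit ball. We seek coordinates $x'=x+\psi(x)$, with $\psi=0$ on
the boundary, such that $h=\Theta((1+D\psi)E)$ satisfies
\begin{equation}
\sum_i\frac{\partial h}{\partial x'^i}\,v_i=0.
\label{slice}
\end{equation}
The linearisation in $\psi$, at $E=1$ and $\psi=0$, is
$\mathrm{div}\,\Pi(D\psi)$. By (G2), $\Pi(\xi\otimes z)\ne0$ for non-zero
real $\xi$ and $z$. The Fourier transform then gives a constant $a>0$ with
\[
\int|\Pi(D\psi)|^2\ge a\int|D\psi|^2
\]
for $\psi$ vanishing on the boundary. The operator is thus strongly
elliptic and coercive. By the Lax--Milgram lemma and Schauder theory, it
is an isomorphism from $C^{2,1/2}$ with zero boundary values to
$C^{0,1/2}$. The implicit function theorem provides a small solution
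$\psi$ of \eqref{slice}, which is smooth in the interior by elliptic
regularity.

In the new coordinates the structure has the smooth frame $1+h$, where $h$
is small, takes values in $\g_\RR^\perp$, and satisfies \eqref{lax1},
\eqref{lax2} and \eqref{slice}. Differentiate the first order equations
once, and separate real and imaginary parts. We obtain a system
\begin{equation}
\sum_{i,l}a^{il}(h)\,\partial_i\partial_lh=b(h,\partial h)
\label{elliptic}
\end{equation}
with real analytic coefficients, of which we retain finitely many
equations spanning the symbols at $h=0$.

The symbol at $h=0$ is injective for every real $\xi\ne0$. Indeed, an
element of its kernel solves \eqref{symbol}, and so lies in
$\xi\otimes\TT_\RR+\g_\RR$ by Lemma~\ref{lem:symbol}. It is orthogonal to
$\g_\RR$ by construction, and to $\xi\otimes\TT_\RR$ by \eqref{slice}. It
is therefore zero.

Applying $\sum a^{il}(0)^{\mathsf T}\partial_i\partial_l$ to
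\eqref{elliptic} gives a determined analytic system of fourth order, which
is elliptic where $h$ is small. Morrey's theorem \cite{M} states that
smooth solutions of such a system are real analytic. Hence $h$ is
analytic. The transition maps between the resulting charts are smooth
isomorphisms of analytic $G_\RR$-structures of finite type. They lift to
isomorphisms of the analytic absolute parallelisms on the prolonged frame
bundles, and so are analytic too. We have established:

\begin{theorem}
\label{thm:real}
Let $X$, $p$ and $N$ be as in Theorem~\ref{thm:main}, and let $\rho$ be a
real form. The following are equivalent:
\begin{enumerate}
\item[(i)] every smooth real Lax structure with real form $\rho$ is
analytic;
\item[(ii)] the cone $\Sigma$ contains no non-zero real covector;
\item[(iii)] $N=1$ and $\rho$ is quaternionic.
\end{enumerate}
In particular, for $q\ge3$, smooth right-flat paraconformal structures of
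quaternionic type are analytic, while non-analytic ones of split type
exist for every $p\ge2$.
\end{theorem}

\section{Remarks and Conclusions}

For $q=2$, analyticity in the quaternionic case is classical, since the
twistor bundle is a complex manifold \cite{AHS,S}. For $q\ge4$ the Lax
distribution defines only a CR structure of positive codimension on that
bundle, so the classical proof does not apply. When $p=q$ there is one
further real form of paraconformal geometry, in which conjugation
exchanges the two factors. Right-flatness then implies left-flatness, and
the structure is locally flat \cite{AG}. Theorem~\ref{thm:real} therefore
completes the answer to Grant's question for $q\ge3$. It also shows that,
for $N\ge2$, the absence of real points on the spectral manifold does not
ensure analyticity.

Lax systems with several spectral parameters, of the types considered
here, always have infinite-dimensional local moduli. They differ from the
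four-dimensional model in that their linearisation overstates these moduli
by one variable. The ansatz \eqref{ansatz}, which reduces the field
equations to linear ones, already attains the correct number of variables.
Our proof of the loss uses $r_1\ge3$ in an essential way: for $X=\PP_1$
and $j=1$, the right side of \eqref{key} is vacuous, in agreement with
Theorem~\ref{thm:four}.

We have not determined the number $\nu$ of functions of $d-1$ variables,
and we do not claim that \eqref{ansatz} is the general solution. Finding
$\nu$ would require the multiplicities of the components of
$\Char\mathcal{M}$ of dimension $d-1$.

\begin{thebibliography}{DFK}

\bibitem[AG]{AG} M.A. Akivis and V.V. Goldberg, \emph{Semiintegrable
almost Grassmann structures}, Differential Geom. Appl. \textbf{10} (1999),
257--294; math/9805103.

\bibitem[AHS]{AHS} M.F. Atiyah, N.J. Hitchin and I.M. Singer,
\emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy.
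Soc. London A \textbf{362} (1978), 425--461.

\bibitem[BE]{BE} T.N. Bailey and M.G. Eastwood, \emph{Complex
paraconformal manifolds: their differential geometry and twistor theory},
Forum Math. \textbf{3} (1991), 61--103.

\bibitem[CK]{CK} D.M.J. Calderbank and B. Kruglikov, \emph{Integrability
via geometry: dispersionless differential equations in three and four
dimensions}, arXiv:1612.02753.

\bibitem[DFK]{DFK} M. Dunajski, E.V. Ferapontov and B. Kruglikov,
\emph{On the Einstein--Weyl and conformal self-duality equations},
J. Math. Phys. \textbf{56} (2015), 083501.

\bibitem[FK]{FK} E.V. Ferapontov and B. Kruglikov, \emph{Dispersionless
integrable hierarchies and $GL(2,\mathbb{R})$ geometry}, arXiv:1607.01966.

\bibitem[FrK]{FrK} T. Frelik and W. Kry\'nski, \emph{Rigidity theorems for
cone structures}, arXiv:2608.12907.

\bibitem[Ga]{Ga} O. Gabber, \emph{The integrability of the characteristic
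variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[GH]{GH} G.W. Gibbons and S.W. Hawking, \emph{Gravitational
multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem[Go]{Go} A.B. Goncharov, \emph{Generalized conformal structures on
manifolds}, Selecta Math. Soviet. \textbf{6} (1987), 307--340.

\bibitem[Gr]{Gr} J.D.E. Grant, \emph{Paraconformal structures and
integrable systems}, solv-int/9906008.

\bibitem[Gro]{Gro} D.A. Grossman, \emph{Torsion-free path geometries and
integrable second order ODE systems}, Selecta Math. (N.S.) \textbf{6}
(2000), 399--442.

\bibitem[GQS]{GQS} V. Guillemin, D. Quillen and S. Sternberg, \emph{The
integrability of characteristics}, Comm. Pure Appl. Math. \textbf{23}
(1970), 39--77.

\bibitem[J]{J} J. Johnson, \emph{K\"ahler differentials and differential
algebra}, Ann. of Math. \textbf{89} (1969), 92--98.

\bibitem[K]{K} E.R. Kolchin, \emph{Differential Algebra and Algebraic
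Groups}, Academic Press, 1973.

\bibitem[KS]{KS} B. Kruglikov and E. Schneider, \emph{Differential
invariants of self-dual conformal structures}, arXiv:1605.01447.

\bibitem[L]{L} M. Lam, \emph{On the twistor theory of almost-Grassmannian
manifolds}, arXiv:2304.07912.

\bibitem[MS]{MS} Y. Machida and H. Sato, \emph{Twistor theory of manifolds
with Grassmannian structures}, Nagoya Math. J. \textbf{160} (2000),
17--102.

\bibitem[M]{M} C.B. Morrey, \emph{On the analyticity of the solutions of
analytic non-linear elliptic systems of partial differential equations I},
Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[S]{S} S.M. Salamon, \emph{Differential geometry of quaternionic
manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 31--55.

\bibitem[W]{W} R.S. Ward, \emph{Completely solvable gauge-field equations
in dimension greater than four}, Nuclear Phys. B \textbf{236} (1984),
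381--396.

\end{thebibliography}

\end{document}
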